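\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\let\nor=\trianglelefteq

\begin{document}

\title{The best constant in the bound for $p$-parts of character degrees of finite groups}
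\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p^{e_p(G)}$ be the largest power of a prime $p$ that divides an irreducible character degree of a finite group $G$. We prove that $|G:\bF(G)|_p\le p^{3e_p(G)}$ for all $G$ and all $p$. The constant $3$ is best possible. We also determine when equality holds: if $e_p(G)>0$, this happens exactly when $p=2$ and $O^{2'}(G/O_2(G))$ is a direct product of $e_2(G)$ copies of $A_7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime, and write $p^{e_p(G)}$ for the largest $p$-part of the degree of a character in $\Irr(G)$. By the Ito--Michler theorem, $e_p(G)=0$ if and only if a Sylow $p$-subgroup of $G$ is abelian and normal. A quantitative form of this theorem is an inequality
\begin{equation}\label{eq:k}
|G:\bF(G)|_p\le p^{k\,e_p(G)}
\end{equation}
with an absolute constant $k$. Any such inequality implies a conjecture of Moret\'o \cite[Conjecture 4]{Mo} on the character degrees of Sylow subgroups.

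Moret\'o and Wolf \cite{MW} proved \eqref{eq:k} for solvable groups with $k=19$, and for groups of odd order with $k=2$. Yang \cite{Y} obtained $k=2.5$ for solvable groups and $p\ge5$. Arbitrary finite groups were first treated by Yang and Qian \cite{YQ}. Their constants are $7.5$ for $p\ge5$, $23$ for $p=3$ and $20$ for $p=2$; the first two were lowered to $5.5$ and $17$ in the journal version.

More is known when $e_p(G)=1$. In that case $|G:\bF(G)|_p$ is at most $p^2$ for solvable groups by Lewis, Navarro and Wolf \cite{LNW}, at most $p^4$ for odd $p$ by Lewis, Navarro, Tiep and Tong-Viet \cite{LNTT}, and at most $p^3$ in general by Qian \cite{Q2}. Recently Keller \cite{K1} showed that a $p$-group $P$ acting faithfully on a solvable $p'$-group has an orbit of length at least $|P|^{1/2}$ on its irreducible characters; see also \cite{K2}.

In this paper we find the smallest constant for which \eqref{eq:k} always holds.

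\begin{thmA}
Let $G$ be a finite group and $p$ a prime. Then $\log_p|G:\bF(G)|_p\le 3e_p(G)$.
\end{thmA}

The character degrees of $A_7$ are $1,6,10,14,15,21$ and $35$, and $|A_7|_2=8$. Hence the direct powers of $A_7$ attain the bound for $p=2$ and every value of $e_2(G)$. They are essentially the only groups to do so.

\begin{thmB}
Suppose that $e_p(G)>0$. Then $\log_p|G:\bF(G)|_p=3e_p(G)$ if and only if $p=2$ and $O^{2'}(G/O_2(G))$ is a direct product of $e_2(G)$ copies of $A_7$.
\end{thmB}

In particular, if $p$ is odd and $e_p(G)=1$, then $|G:\bF(G)|_p\le p^2$. This is sharp for every odd $p$, by the examples in \cite[Theorem B]{K1}. For a fixed odd prime and unrestricted $e_p(G)$ we do not determine the best constant; it lies between $2$ and $3$.

The proofs rest on an orbit theorem, which gives a vector $v$ with $|O_p(H_v)|<|H:H_v|_p^2$ for a large class of linear groups $H$. The idea of comparing an orbit with a nilpotent subgroup of its stabilizer, and then applying induction to that stabilizer, is taken from Zhang's proof of Gluck's conjecture \cite{Z}. As in \cite{Q1} and \cite{YQ}, most simple groups are handled by a lemma of Gagola \cite{Ga}. The results on simple groups that we quote depend on the classification.

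\section{An orbit theorem}

The prime $p$ is fixed, and all groups, fields and modules are finite. We use the following notation.

\begin{enumerate}
\item $\nu$ is the $p$-adic valuation. For groups $Y\le X$ we write $\nu(X)=\nu(|X|)$ and $\nu(X:Y)=\nu(|X:Y|)$. Recall that $\nu(m!)\le(m-1)/(p-1)$ for $m\ge1$.
\item If $X$ acts on a set containing $x$, then $X_x$ is the stabilizer of $x$, and
\[\mu_X(x)=2\nu(X:X_x)-\nu(X_x).\]
We often use that $|N:N_x|$ divides $|X:X_x|$ when $N\nor X$.
\item A \emph{point} of a vector space is a subspace of dimension $1$.
\item $F^*(X)$ is the generalized Fitting subgroup of $X$, and a \emph{component} of $X$ is a subnormal quasisimple subgroup.
\end{enumerate}

We begin with simple groups. Call the pairs $(S,p)=(A_7,3)$, $(A_7,2)$, $(A_{11},2)$, $(A_{13},2)$ and $(M_{22},2)$ \emph{exceptional}.

\begin{lemma}\label{gagola}
Let $S$ be a nonabelian simple group of order divisible by $p$.
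\begin{enumerate}
\item If $(S,p)$ is not exceptional, then $2\nu(\theta(1))>\nu(\Aut(S))$ for some $\theta\in\Irr(S)$.
\item If $(S,p)\ne(A_7,2)$, then $3\nu(\theta(1))>\nu(\Aut(S))$ for some $\theta\in\Irr(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \cite[Lemma 1.2]{Ga}. For $(A_7,3)$, $(A_{11},2)$, $(A_{13},2)$ and $(M_{22},2)$ we have $\nu(\Aut(S))=2,8,10,8$, and we take $\theta(1)=6,1232,208,280$, respectively \cite{At}.
\end{proof}

\begin{lemma}\label{exceptional}
Let $L$ be quasisimple, let $S=L/\bZ(L)$, and suppose that $(S,p)$ is exceptional. Let $Y$ be a nontrivial absolutely irreducible $\F_qL$-module, where $p\mid q-1$. If $p=2$, assume that $Y$ is not the fully deleted permutation module of an alternating group, and that $L=S$ in case $S=A_7$ and $7\mid q$. Then $3\nu(S:S_x)>\nu(\Aut(S))$ for some point $x$ of $Y$.
\end{lemma}
\begin{proof}
Let $p=3$, and suppose that every point is fixed by a Sylow $3$-subgroup of $A_7$. The element $g=(123)(456)$ lies in a unique Sylow $3$-subgroup $P$, so $P$ fixes every point that $g$ fixes. The Sylow $3$-subgroups of $3.A_7$ are extraspecial and fix no point of a module on which their centre acts nontrivially. So $P$ acts linearly on $Y$, and by scalars on each eigenspace of $g$. Hence at most three linear characters of $P$ occur in $Y$. This is impossible, because $\bN_S(P)$ permutes the nontrivial ones in orbits of length $4$.

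Now let $p=2$ and $d=\dim Y$. We need a point whose orbit has length divisible by $4,8,16,8$ for $S=A_7,A_{11},A_{13},M_{22}$, respectively. A lift to $L$ of an involution $t\in S$ has either no eigenspace or two complementary ones. If $\alpha$ conjugates of $t$ generate $S$, then each has codimension at least $d/\alpha$, by irreducibility. If each has codimension at least $c$, then the eigenvectors form a proportion at most $q^{-c}+q^{c-d}$ of $Y$. Call $Y$ a \emph{spin} module if $S$ is alternating and some element of $\bZ(L)$ acts as $-1$. In that case a lift of $t$ is conjugate to its negative, so the codimensions are $d/2$. The degrees and fields of definition used below are from \cite{At,HM,JLPW}. The groups $A_7$ and $M_{22}$ have one class of involutions and are generated by three of them \cite{MSW}.

\emph{The group $M_{22}$.} There are $1155$ involutions. Either $d\ge20$, or $d\ge10$ and $q\ge7$. Both $1155(3^{-7}+3^{-13})$ and $1155(7^{-4}+7^{-6})$ are less than $1$, so some point has a stabilizer of odd order.

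\emph{The groups $A_n$, $n=11,13$.} Put $s_i=(i,i+1)$ and $h=(n-1)/2$. The $h$ elements $s_is_{i+h}$ generate a primitive group containing a double transposition, and this group is $A_n$ by Jordan's theorem. For $n=13$, the three elements $s_is_{i+3}s_{i+6}s_{i+9}$ generate a transitive group, which is $A_{13}$ or its maximal subgroup $\PSL_3(3)$. So four involutions of cycle type $2^4$ generate $A_{13}$.

For $A_{11}$ we have $d\ge16$ if $Y$ is spin and $d\ge34$ otherwise. There are $990$ double transpositions, and $2\cdot990\cdot3^{-7}<1$, so some point is fixed by none of them. A Sylow $2$-subgroup of $A_6$ acts semiregularly on the orbit of this point. For $A_{13}$ we have $d\ge32$ if $Y$ is spin and $d\ge53$ otherwise. Since $2(2145\cdot3^{-9}+135135\cdot3^{-14})<1$, some point is fixed by no involution of type $2^2$ or $2^4$. A Sylow $2$-subgroup of $A_4\times A_4$ acts semiregularly on its orbit.

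\emph{The group $A_7$.} There are $105$ involutions. If $Y$ is spin, then either $q^{d/2}>210$, or $d=4$ and $q\ge7$. If $Y$ is not spin, then $d\ge13$; or $d\ge8$ and $q\ge5$; or $d=6$ and $q\ge13$; or $d=3$ and $q\ge25$. Each of $3^{-5}+3^{-8}$, $5^{-3}+5^{-5}$ and $13^{-2}+13^{-4}$ is less than $1/105$. So some point has a stabilizer of odd order, unless $d\in\{3,4\}$ and a lift of $t$ has an eigenspace $\Lambda$ of dimension $2$.

The involution $t$ lies in three cyclic and four noncyclic subgroups of order $4$. If $d=3$, each of these has three distinct weights on $Y$ and fixes at most two points of $\Lambda$. If $d=4$, the noncyclic ones lift to $Q_8$ and fix no point. An element of order $4$ then lifts to one of order $8$ with Brauer character value $0$, so it is not scalar on $\Lambda$ and fixes at most two points there. As $q+1>14$ in the first case and $q+1>6$ in the second, some point $x$ of $\Lambda$ is fixed by none of the seven subgroups. Then $|S_x|_2=2$.
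\end{proof}

Let $L$ be quasisimple, with $S=L/\bZ(L)$, and let $L$ act on one or several modules in characteristic $\ell\ne p$. We call $L$ \emph{special} if one of the following holds.
\begin{enumerate}
\item[(a)] $p\nmid|S|$.
\item[(b)] $(S,p)$ is exceptional.
\item[(c)] $S\cong\PSL_2(\ell^f)$ for some $f$.
\item[(d)] $p=2$, $\ell\ne5$, $L\cong\SL_2(5)$, and all nontrivial absolutely irreducible constituents of the modules have degree $2$.
\end{enumerate}
We call $L$ \emph{inert} if $p\ge5$ and $p\nmid|\Aut(S)|$.

\begin{lemma}\label{types}
Let $Y_1,\dots,Y_m$ be absolutely irreducible $L$-modules, not all trivial, over fields $\F^{(j)}$ of characteristic $\ell$ with $p\mid|\F^{(j)}|-1$. Suppose that $L$ is special and not inert. Then there are nonzero vectors $y_j\in Y_j$ satisfying one of the following.
\begin{enumerate}
\item[(I)] Some $B\le L$ fixes every $y_j$, and the image $\bar B$ of $B$ in $S$ is nontrivial and normalizes no nontrivial $p$-subgroup of $\Aut(S)$.
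\item[(II)] $3\nu(S:D)>\nu(A)$, where $D\le S$ is the stabilizer of all the points $\langle y_j\rangle$, and $A\le\Aut(S)$ is induced by the automorphisms of $L$ that fix every $Y_j$ up to isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
A Sylow $\ell$-subgroup of $L$ has a nonzero fixed vector in each $Y_j$.

In case (c), take $B$ to be such a subgroup, and let $R\le\Aut(S)$ be a $p$-group normalized by $\bar B$. Every proper subgroup of $S$ containing $\bar B$ normalizes it, so $R\cap S\le\bC_S(\bar B)=\bar B$, and $R\cap S=1$. Then $R$ centralizes $\bar B$, which is self-centralizing in $\Aut(S)$. So (I) holds.

In case (d), $Q_8$ fixes no point of a module of degree $2$, so $\nu(S:D)\ge1$. The outer automorphism interchanges the two such modules, so $A=S$ and (II) holds.

In case (b), suppose first that $p=2$ and $S=A_n$. If $\ell=n$, then (I) holds with $B$ a Sylow $\ell$-subgroup. If $\ell\ne n$ and all nontrivial $Y_j$ are fully deleted permutation modules, then (I) holds with $B$ the preimage of $A_{n-1}$. In all other instances of (b), Lemma \ref{exceptional} gives (II).

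In case (a), $S$ is of Lie type over a field of order $q=r^f$ with $r$ prime, and either $p\mid f$, or $p=3$ and $S$ is a Suzuki group. Here $f\ge3$ and $q\ne2^6$. If $\bar B$ normalizes a $p$-subgroup of $\Aut(S)$, then it centralizes it. Any subgroup of order $p$ in $\Aut(S)$ is generated by a field automorphism, whose centralizer in $S$ is a group $S_0$ of the same type over the field of order $q_0=q^{1/p}$ (see \cite{GLS}). So it suffices to find $B$ with fixed vectors in all $Y_j$ such that $\bar B\ne1$ and, if $p\mid f$, $|\bar B|\nmid|S_0|$.

If $\ell=r$, a Sylow $r$-subgroup will do. Otherwise let $\rho$ be a primitive prime divisor of $r^f-1$. Then $L$ contains a Frobenius group with elementary abelian kernel of order $q$ and complement $B$ of order $\rho$. It lies in a subgroup $\SL_2(q)$ or $\PSL_2(q)$, or in a Borel subgroup in the Suzuki case. (The only exceptional multiplier here is that of ${}^2B_2(8)$, and $2^3{:}7$ lifts to the covers.) The kernel acts nontrivially on each nontrivial $Y_j$, so $B$ has a nonzero fixed vector there \cite[Theorem 15.16]{I}. If $p\mid f$, then $q_0$ has order $p$ modulo $\rho$, so $\rho$ divides a cyclotomic value $\Phi_i(q_0)$ only if $p\mid i$. The order formulas show that such a $\Phi_i$ occurs in $|S_0|$ only when $p$ divides $|S|$. Hence $\rho\nmid|S_0|$.
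\end{proof}

For inert components we use the following fact instead.

\begin{lemma}\label{inert}
Let $p\ge5$, $p\mid q-1$ and $d\ge2$. Some point of $(\F_q^d)^{\otimes t}$ is fixed by no element of order $p$ of $\PGL_d(q)\wr\Sym(t)$ outside the base group.
\end{lemma}
\begin{proof}
We may assume that $t\ge p$. Over the algebraic closure, such an element lifts to the tensor product of a cyclic shift of $p$ factors and a diagonalizable map. The eigenspaces of the shift have dimension at most $(d^p+(p-1)d)/p\le d^p/4$. So the element has at most $p$ eigenspaces, each of dimension at most $d^t/4$. Since $t\ge5$, we have $t!\le q^{d^t/8}$ and $1+t(d^2-1)\le d^t/2$. Thus the eigenspaces of all these elements contain at most $p\cdot t!\,q^{t(d^2-1)}q^{d^t/4}<q^{d^t}$ vectors.
\end{proof}

The next two lemmas deal with direct sums. The first is standard; compare \cite{K1,Z}.

\begin{lemma}\label{chain}
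Let $X$ act faithfully on $W_1\oplus\dots\oplus W_m$, stabilizing each summand, and let $N_j$ be the group induced on $W_j$ by $\bC_X(W_1+\dots+W_{j-1})$. If $v=\sum w_j$ with $w_j\in W_j$, then $\mu_X(v)\ge\sum_j\mu_{N_j}(w_j)$.
\end{lemma}
\begin{proof}
We have $\mu_X(v)=2\nu(X)-3\nu(X_v)$ and $|X|=\prod|N_j|$. Intersecting $X_v$ with the successive centralizers shows that $|X_v|$ divides $\prod|(N_j)_{w_j}|$.
\end{proof}

\begin{lemma}\label{cut}
Let $V$ be a vector space over a field $\F$ of characteristic different from $p$, and let $H\le\GamL(V)$. Let $F\nor H$ be linear and completely reducible, and let $1\ne Q\nor F$ be a $p$-group with $\bZ(Q)\le\bZ(F)$. Then $V$ has an $\F F$-submodule $W_1\oplus\dots\oplus W_m$, faithful for $Q$ and with each $W_j$ irreducible, such that the following hold.
\begin{enumerate}
\item For each $j$, some $Z_j\le\bZ(Q)$ of order $p$ acts fixed-point-freely on $W_j$ and trivially on the other summands.
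\item Let $K=\bigcap_j\bN_H(W_j)$ and $v=\sum w_j$ with $0\ne w_j\in W_j$. Then $K_v\nor H_v$, $\nu(H_v:K_v)\le(m-1)/(p-1)$ and $\nu(H:H_v)\ge\nu(K:K_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a submodule $V'=\bigoplus W_j$ that is minimal subject to being faithful for $Q$. The kernel of $Q$ on $\bigoplus_{i\ne j}W_i$ is then a nontrivial normal subgroup of $Q$, so it meets $\bZ(Q)$ nontrivially. This gives (1). In particular the $W_j$ are pairwise nonisomorphic, so $v$ generates $V'$. Thus $H_v\le\bN_H(V')$, and the latter group permutes the $W_j$ with kernel $K$. Part (2) follows.
\end{proof}

We next consider normalizers of groups of extraspecial type. The linear dependence argument below is in the spirit of the splitting theorem for product tensors in \cite{LP}.

\begin{lemma}\label{extraspecial}
Let $U$ be an $\F_q$-space with $p\mid q-1$. Let $Q\le\GL(U)$ be an absolutely irreducible $p$-group whose characteristic abelian subgroups consist of scalars. Let $\bar Q$ be its image in $\PGL(U)$, and let $\cN$ be the normalizer of $\bar Q$ there. Then some point $x$ satisfies $\nu(\cN_x)\le2\nu(\bar Q:\bar Q_x)$, with strict inequality if $p$ is odd and $\dim U>1$.
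\end{lemma}
\begin{proof}
Assume that $\dim U>1$. By P. Hall's theorem \cite[III.13.10]{H}, $Q$ is a central product of an extraspecial group and a group of scalars. So $\dim U=p^n$, the commutator map makes $\bar Q$ a symplectic $\F_p$-space of dimension $2n$, and $\cN/\bar Q\le\Sp(\bar Q)$. A nondegenerate subspace $A$ of dimension $2b$ spans a full matrix algebra of degree $p^b$, with irreducible module $U_A$ say. Orthogonal decompositions of $\bar Q$ give tensor decompositions of $U$. Call a point of $U_A$ \emph{regular} if its stabilizer in $A$ is trivial.

Step 1. Regular points. A nonidentity element of $A$ has at most $p$ eigenspaces on $U_A$, each of dimension $p^{b-1}$. So for $b=1$ at most $p(p+1)$ points are not regular, and a regular point exists unless $p=2$ and $q\in\{3,5\}$.

Let $p=2$ and $q=3$. Then $Q$ is a central product of copies of $Q_8$ and at most one $D_8$. Elements of order $4$ have no eigenvectors, so all points are regular for $Q_8$. For $Q_8\circ Q_8\circ D_8$, at most $35\cdot2\cdot40$ of the $3280$ points are not regular.

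Let $p=2$ and $q=5$. If $b=1$, each of the six points is fixed by an involution of $A$. If $b=2$, apply this to $g^\perp/\langle g\rangle$ acting on an eigenspace of $g\in A$: a point fixed by one involution is fixed by three. So only $15\cdot12/3=60$ of the $156$ points are not regular. If $b=3$, at most $63\cdot2\cdot156$ of the $97656$ points are not regular.

We can now dispose of the cases $p=2$, $n=1$ and $p=2$, $n=2$, $q=3$. Here $\nu(\cN)$ is at most $3$ and $8$, respectively. There is a point $x$ with $\nu(\bar Q:\bar Q_x)$ at least $1$ and $3$, respectively; in the second case take a pure tensor. Since $\nu(\cN_x)\le\nu(\cN)-\nu(\bar Q:\bar Q_x)$, this suffices.

In the remaining cases put $b=2$ if $(p,q)=(2,5)$, and $b=1$ otherwise. By the above there is a decomposition $\bar Q=A_0\perp A_1\perp\dots\perp A_t$, with $\dim A_i=2b$ for $i\ge1$ and $\dim A_0=2n_0\le6$, such that each $U_{A_i}$ has a regular point $\langle u_i\rangle$. Choose these data with $t$ maximal, and put $u=u_0\otimes\dots\otimes u_t$ and $x=\langle u\rangle$. Then $\bar Q_x=1$, so $\cN_x$ embeds in $\Sp(\bar Q)$.

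Step 2. The group $\cN_x$ permutes $A_1,\dots,A_t$. Let $A$ be the image of one of them under an element of $\cN_x$. Then the span $\langle Au\rangle$ has dimension $p^b$. For $a\in A$, write a lift of $a$ applied to $u$ as $au$. The projection of $A$ to some $A_i$ is not totally isotropic. Write $au=x_a\otimes y_a$, where $x_a\in U_{A_i}$ and $y_a$ lies in the product of the other factors. The span of the $x_a$ is a module for a hyperbolic plane in $A_i$, so its dimension is divisible by $p$. If $b=2$, this dimension is not $2$, by Step 1 and the regularity of $\langle u_i\rangle$. Hence it is at least $p^b$.

It follows that, for a basis $\{x_{a_k}\}$ of this span, the vectors $a_ku$ form a basis of $\langle Au\rangle$. Writing $x_a=\sum\beta_kx_{a_k}$ and $au=\sum\gamma_ka_ku$, we obtain $\beta_ky_a=\gamma_ky_{a_k}$ for all $k$. So $\gamma_k\ne0$ implies that $\langle y_a\rangle=\langle y_{a_k}\rangle$. By regularity this means that $aB=a_kB$, where $B=A\cap A_i$. Therefore $\langle Au\rangle$ is the direct sum of the spaces $a\langle Bu\rangle$ with $aB\in A/B$.

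Suppose that $B\ne A$, and let $B_1\ge B$ be a hyperplane of $A$, with radical $\langle z\rangle$. Then $\langle B_1u\rangle$ has dimension $p^{b-1}$, so a complement to $\langle z\rangle$ in $B_1$ acts absolutely irreducibly on it. Hence $z$ acts on it as a scalar, contrary to $\bar Q_x=1$. Thus $A\le A_i$. If $i=0$, then $\dim\langle Au_0\rangle=p^b$ shows that $u_0$ is a pure tensor for $A_0=A\perp(A^\perp\cap A_0)$. Both factors give regular points, contrary to the maximality of $t$. So $A=A_i$ with $i\ge1$.

Step 3. We conclude that $\nu(\cN_x)\le tb^2+\nu(t!)+n_0^2<4(bt+n_0)=2\nu(\bar Q)$.
\end{proof}

Let $U\ne0$ be an $\F$-space, where $p\mid|\F|-1$. Call $N\le\GamL(U)$ \emph{admissible} if it contains the scalars of order $p$, and $F^*(N\cap\GL(U))$ is the direct product of a $p$-group and a group of scalars. A normal subgroup of an admissible group is admissible, provided that it contains the scalars of order $p$. If $N$ contains these scalars and has an absolutely irreducible linear normal $p$-subgroup, then $N$ is admissible by Schur's lemma.

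\begin{prop}\label{admissible}
Let $N\le\GamL(U)$ be admissible and $Q=O_p(N\cap\GL(U))$. Then $\mu_N(u)\ge1$ for some nonzero $u\in U$. If $p$ is odd, and either $|Q|>p$ or $N\le\GL(U)$, then $u$ can be chosen with $\mu_N(u)\ge2$.
\end{prop}
\begin{proof}
If $N$ is linear and $|Q|=p$, then $N$ consists of scalars and $\mu_N(u)=2$. So for the second assertion we need only consider $|Q|>p$. We use induction on $\dim_\F U$.

Let $A$ be maximal among the abelian subgroups of $Q$ that are normal in $N$, and let $P=\bC_Q(A)$. Then $\bC_Q(P)=\bZ(P)$, and $|P|>p$ if $|Q|>p$. Let $C$ be the centralizer of $P$ in $N\cap\GL(U)$. By admissibility, $F^*(C)$ is the product of $\bZ(P)$ and a $p'$-group of scalars. It is central in $C$, so it equals $C$.

Case 1. $P$ is not absolutely irreducible on $U$. Apply Lemma \ref{cut} to $N$, with $P$ as both $F$ and $Q$, to obtain $W_1,\dots,W_m$ and $K$. The kernel of $K$ on $\bigoplus W_j$ is linear and meets $P$ trivially. So it lies in $C$, and is therefore trivial. Put $\F^{(j)}=\End_{\F P}(W_j)$. The group $K$ acts $\F^{(j)}$-semilinearly on $W_j$, and $P$ acts absolutely irreducibly. The groups $N_j$ of Lemma \ref{chain} contain the $Z_j$, so they are admissible over $\F^{(j)}$. As $\dim_{\F^{(j)}}W_j<\dim_\F U$, induction gives nonzero $w_j$ with $\mu_{N_j}(w_j)\ge1$. For $u=\sum w_j$ we get
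\[\mu_N(u)\ge\sum_j\mu_{N_j}(w_j)-\frac{m-1}{p-1}\ge m-\frac{m-1}{p-1}\ge1.\]
If $p$ is odd and $m\ge2$, then $\mu_N(u)>1$. If $p$ is odd, $m=1$ and $|Q|>p$, then $P$ embeds in the linear part of $N_1$, and induction allows us to take $\mu_{N_1}(w_1)\ge2$.

Case 2. $P$ is absolutely irreducible. Then $A$ consists of scalars and $P=Q$. By the choice of $A$, Lemma \ref{extraspecial} applies and gives a point $x$. Let $\Gamma\le\GamL_1(\F)$ be the group induced by $N_x$ on $x$. The kernel of this action is linear and embeds in $\cN_x$. Hence for $0\ne u\in x$,
\begin{equation}\label{eq:line}
\mu_N(u)\ge\mu_\Gamma(u)+2\nu(\bar Q:\bar Q_x)-\nu(\cN_x).
\end{equation}
Identify $x$ with $\F$, put $z=\nu(\Gamma\cap\F^\times)\ge1$, and let $\zeta$ generate the Sylow $p$-subgroup of $\F^\times$. We claim that $\nu(\Gamma_u)\le z$ for $u=1$ or $u=\zeta$.

Otherwise the images of both stabilizers in the cyclic group $\Aut(\F)$ contain its subgroup $\Sigma$ of order $p^{z+1}$. For $\tau\in\Sigma$, both $y\mapsto y^\tau$ and $y\mapsto\zeta^{1-\tau}y^\tau$ then lie in $\Gamma$, so $\zeta^{1-\tau}\in\Gamma\cap\F^\times$. If $|\F|=q_0^p$, then $q_0\equiv1\pmod p$ and $p$ divides $(q_0^p-1)/(q_0-1)$, so $\zeta\notin\F_{q_0}$. Thus $\Sigma$ acts faithfully on $\langle\zeta\rangle$, and the $p^{z+1}$ elements $\zeta^{1-\tau}$ are distinct $p$-elements of $\Gamma\cap\F^\times$. This contradiction proves the claim.

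Since $\nu(\Gamma:\Gamma_u)\ge z$, we obtain $\mu_\Gamma(u)\ge z$, and \eqref{eq:line} gives $\mu_N(u)\ge1$. If $p$ is odd and $|Q|>p$, then either $z\ge2$ or $\dim U>1$, and in both cases $\mu_N(u)\ge2$.
\end{proof}

We can now prove the orbit theorem.

\begin{theorem}\label{orbit}
Let $V$ be a faithful completely reducible $\F_\ell H$-module, where $\ell\ne p$ is prime. Suppose that $O_p(H)\ne1$ and that every component of $H$ is special. Then $\nu(O_p(H_v))<2\nu(H:H_v)$ for some $v\in V$.
\end{theorem}
\begin{proof}
Write $F^*(H)=QJE$, where $Q=O_p(H)$, $J=O_{p'}(\bF(H))$, and $E$ is the product of the components. Apply Lemma \ref{cut} with $F=F^*(H)$ to obtain $W_j$, $Z_j$ and $K$. It suffices to find $v=\sum w_j$, with $0\ne w_j\in W_j$, such that
\begin{equation}\label{eq:goal}
2\nu(K:K_v)-\nu(O_p(K_v))\ge m.
\end{equation}
We restrict the choice of the $w_j$ in stages.

Step 1. The group $J$. Put $J_0=J$. For $j=1,\dots,m$, let $B_j$ be maximal among the stabilizers in $J_{j-1}$ of nonzero vectors of $W_j$, and put $J_j=\bN_{J_{j-1}}(B_j)$. Every nonzero vector of $\bC_{W_j}(B_j)$ has stabilizer exactly $B_j$ in $J_{j-1}$. Let $W_j'$ be an irreducible $QJ_mE$-submodule of $\bC_{W_j}(B_j)$. Let $K_1$ consist of the elements of $K$ that normalize all $B_j$ and all $W_j'$, so that $QJ_mE\nor K_1$.

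Suppose that $0\ne w_j\in W_j'$ for all $j$. By induction on $j$, the group $K_v$ normalizes $B_j$ and $J_j$. It also normalizes $W_j'$, which is generated by $w_j$. So $K_v\le K_1$. Moreover $\bC_{J_{j-1}}(J_j)\le J_j$. Applying Thompson's $P\times Q$ lemma to the Sylow subgroups of $J_{m-1},\dots,J_0$ in turn, we see that
\begin{equation}\label{eq:thompson}
\text{a $p$-element of $K_1$ that centralizes $J_m$ centralizes $J$.}
\end{equation}

Step 2. A tensor decomposition. Over the field $\F^{(j)}=\End_{QJ_mE}(W_j')$ we have
\[W_j'=U_j\otimes T_j\otimes\bigotimes_LY_{L,j},\]
where $L$ runs over the components and the factors are absolutely irreducible for $Q$, $J_m$ and $L$, respectively. The group $K_1$ acts semilinearly and preserves this decomposition, up to permuting the $Y_{L,j}$. Since $Z_j$ acts by scalars, $p$ divides $|\F^{(j)}|-1$.

The image of $J_m$ acts semiregularly on the nonzero vectors of $W_j'$, so its Sylow subgroups are cyclic or generalized quaternion. Hence it consists of scalars, or else $p$ is odd, $\dim T_j=2$, and it is a product of scalars and a generalized quaternion group. A linear $p$-element normalizing this image centralizes it, unless $p=3$ and the quaternion group is $Q_8$. In that case the element acts on the points of $T_j$ as an element of the normalizer $\Sym(4)$ of the image of $Q_8$, whose elements of order $3$ fix at most $8$ points altogether. If $|\F^{(j)}|>7$, choose $0\ne t_j\in T_j$ outside these points. Otherwise $|\F^{(j)}|=7$, and we call $j$ \emph{bad}. In all cases not yet covered, choose any nonzero $t_j$. Let $\beta$ be the number of bad indices.

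For each non-inert component $L$ acting nontrivially on $\bigoplus W_j'$, choose vectors $y_{L,j}$ by Lemma \ref{types}. Say that $L$ has type I or II accordingly, and in type II write $S_L,D_L,A_L$ for the groups $S,D,A$ of that lemma. For each $j$ and each $d\ge2$, choose a vector by Lemma \ref{inert} in the tensor product of those $Y_{L,j}$ that have dimension $d$ and belong to inert components. Let $y_j\in\bigotimes_LY_{L,j}$ be the tensor product of the chosen vectors, and put $U_j'=U_j\otimes t_j\otimes y_j$.

Step 3. The vector. Let $K_2$ be the stabilizer in $K_1$ of all the $U_j'$, and let $K_0$ be the kernel of $K_2$ on $\bigoplus U_j'$. Then $Q\le K_2$ and $Q\cap K_0=1$. A nonzero $w_j\in U_j'$ generates $U_j'$ as an $\F^{(j)}Q$-module, so $K_v\le K_2$ for all such choices. The groups $N_j$ of Lemma \ref{chain} for $K_2/K_0$ are admissible over $\F^{(j)}$, and they are linear when $j$ is bad. By Proposition \ref{admissible}, we may choose nonzero $w_j\in U_j'$ with
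\[2\nu(K_2:K_v)-\nu(K_v:K_0)\ge m+\beta.\]
Put $\gamma=\sum\nu(S_L:D_L)$, summed over the components of type II. Since $E\nor K_1$, we have $\nu(K_1:K_2)\ge\gamma$. Also $\nu(O_p(K_v))\le\nu(K_v:K_0)+\nu(R)$, where $R=O_p(K_0)$. So \eqref{eq:goal} will follow once we show that $\nu(R)\le\beta+2\gamma$.

Step 4. The group $R$. This group centralizes $Q$. It is $\F^{(j)}$-linear on $W_j'$, because it fixes $U_j'$ pointwise, and it fixes the points $\langle t_j\rangle$ and $\langle y_j\rangle$. The kernel of $J_m$ on $\bigoplus W_j'$ is a normal $p'$-subgroup of $K_0$, so $R$ centralizes it. By Step 2, a subgroup $R_1$ of index at most $p^\beta$ in $R$ centralizes the image of $J_m$ on every $W_j'$. By coprime action and \eqref{eq:thompson}, $R_1$ centralizes $J$.

A component acting trivially on $\bigoplus W_j'$ is a component of $K_0$, so $R$ centralizes it. A $p$-element normalizing an inert component centralizes it. Hence, on each tensor product to which Lemma \ref{inert} was applied, $R$ induces a $p$-group that meets the base group trivially and fixes the chosen point. This group is trivial, so $R$ centralizes all inert components.

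Let $L$ have type I. Then $B\le K_0$, and $B$ contains a $p'$-element $b$ that is not central in $L$. If $g\in R$ did not normalize $L$, then $b^{-1}b^g\in R$ would not be a $p$-element. So $R$ normalizes $L$, and it induces on $L/\bZ(L)$ a $p$-group normalized by $\bar B$. Hence $R$ centralizes $L$.

An element of $R_1$ that also centralizes the components of type II therefore centralizes $F^*(H)$, so it lies in $Q\cap K_0=1$. Thus $R_1$ acts faithfully on the product of the components of type II, say $t$ in number. The subgroup normalizing each of them has index at most $p^t$. It induces on $S_L$ a subgroup of $A_L$ whose intersection with $S_L$ lies in $D_L$. The valuation of the order of this subgroup is at most
\[\nu(A_L)-\nu(S_L:D_L)\le2\nu(S_L:D_L)-1.\]
Summing over $L$ gives $\nu(R_1)\le2\gamma$, as required.
\end{proof}

\section{The $p$-part of $|G:\bF(G)|$ and character degrees}

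Put $\sigma(G)=3e_p(G)-\nu(G)$.

\begin{lemma}\label{moves}
\begin{enumerate}
\item If $N\nor G$, then $\sigma(G)\ge\sigma(N)-\nu(G:N)$ and $\sigma(G)\ge\sigma(G/N)-\nu(N)$. Also $\sigma(G)=\sigma(O^{p'}(G))$.
\item If $G=V\rtimes H$ with $V$ an abelian $p'$-group, then $\sigma(G)$ is the maximum of $2\nu(H:H_\lambda)+\sigma(H_\lambda)$ over $\lambda\in\Irr(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Clifford's theorem and \cite[Corollary 11.29]{I}. In (2), each $\lambda$ extends to $VH_\lambda$, so the degrees of the characters over $\lambda$ are the numbers $|H:H_\lambda|\eta(1)$ with $\eta\in\Irr(H_\lambda)$.
\end{proof}

We also need a theorem of Passman \cite{P}; see also \cite{D}.

\begin{lemma}\label{passman}
Let a $p$-group $Q$ act faithfully on a vector space $V$ of characteristic $\ell\ne p$. Then $Q$ has a regular orbit on $V\oplus V$. If $p$ and $\ell$ are odd, it has a regular orbit on $V$.
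\end{lemma}

Call $G$ \emph{extremal} if $O^{p'}(G)=1$, or if $p=2$ and $O^{2'}(G)$ is a direct power of $A_7$. Extremal groups satisfy $\sigma(G)=0$.

\begin{theorem}\label{main}
If $O_p(G)=1$ and $G$ is not extremal, then $\sigma(G)\ge1$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample of minimal order. By Lemma \ref{moves}(1), $G=O^{p'}(G)\ne1$, and
\begin{equation}\label{eq:ind}
\sigma(X)\ge-\nu(O_p(X))\qquad\text{whenever }|X|<|G|.
\end{equation}

Step 1. Every minimal normal subgroup of $G$ is abelian.

Suppose that $E=S_1\times\dots\times S_t$ is minimal normal, where $S_i\cong S$ is nonabelian simple. Put $C=\bC_G(E)$, so that $O_p(C)=1$. If $p\mid|S|$ and $(S,p)\ne(A_7,2)$, take $\theta$ as in Lemma \ref{gagola}(2). The normal subgroup $E\times C$ gives
\[\sigma(G)\ge3t\nu(\theta(1))-t\nu(\Aut(S))-\nu(t!)+\sigma(C)\ge1,\]
a contradiction. So $p\nmid|S|$ or $(S,p)=(A_7,2)$, and in either case $\Out(S)$ has cyclic Sylow $p$-subgroups.

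Call $\theta\in\Irr(S)$ \emph{balanced} if $3\nu(\theta(1))=\nu(S)$. Put $r=3$ if $p=2$, and $r=2$ otherwise. There are distinct balanced characters $\theta_c$, for $c\in\F_r$, that extend to $\Aut(S)$. For $A_7$ take those of degrees $6,14,14$. For $p\nmid|S|$ take $1_S$ and a nontrivial extendible character, which exists by \cite[Theorems 2--4]{BCLP}. Moreover, each subgroup of order $p$ in $\Out(S)$ moves some balanced character. For $A_7$ take one of degree $10$. For $p\nmid|S|$, a coprime group of automorphisms has a regular orbit on $\Irr(S)$ by \cite[Proposition 2.6]{MT}.

Let $K=\bigcap\bN_G(S_i)$ and $P=O_p(K/EC)\le\prod\Out(S_i)$. Choose a minimal set $\Delta$ of coordinates onto which $P$ projects faithfully, and let $\Delta'$ be its complement. Then $\nu(P)\ge|\Delta|$. For $i\in\Delta$, the image of $\bN_G(S_i)$ in $\Out(S_i)$ has a nontrivial normal $p$-subgroup, and so a unique subgroup of order $p$. Hence there is a balanced $\phi_i\in\Irr(S_i)$ whose stabilizer in this image is a $p'$-group. Put
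\[E_1=\prod_{i\in\Delta}S_i,\qquad E_2=\prod_{i\in\Delta'}S_i,\qquad\phi=\prod_{i\in\Delta}\phi_i,\qquad M=\bC_G(E_1).\]

For $c\in\F_r^{\Delta'}$ let $\psi_c=\prod_{i\in\Delta'}\theta_{c_i}\in\Irr(E_2)$, and let $I$ be the inertia group of $\phi\times\psi_c$ in $G$. The $\phi_i$ are not invariant under $\Aut(S_i)$, so $I$ stabilizes $\Delta$. It follows that $E_1\times M_c\nor I$ and $\nu(I:E_1M_c)\le\nu(|\Delta|!)\le|\Delta|$. The group $P$ acts semiregularly on the orbit of $\phi$, and $M$ is normal in the stabilizer of $\phi$ in $\bN_G(E_1)$. Hence $\nu(G:I)\ge|\Delta|+\nu(M:M_c)$.

The inertia group of $\psi_c$ in $\Aut(E_2)$ is a direct product of groups $\Aut(S)\wr\Sym(n)$. So $\psi_c$ extends to it, and hence to $M_c$. By Gallagher's theorem and the Clifford correspondence,
\[e_p(G)\ge\nu(G:I)+\tfrac13\nu(E)+e_p(M_c/E_2).\]
Therefore $\sigma(G)\ge|\Delta|+2\nu(M:M_c)+\sigma(M_c/E_2)$ for every $c$. Form the group $X=\F_r^{\Delta'}\rtimes(M/E_2)$, using the permutation action. Since permutation modules are self-dual, Lemma \ref{moves}(2) gives
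\[\sigma(G)\ge|\Delta|+\sigma(X).\]

Now $|X|<|G|$, and $O_p(X)$ lies in $O_p((M\cap K)/E_2)$. As $M\cap K\nor K$, the image of this last group in $K/EC$ lies in $P$. It has trivial coordinates in $\Delta$, so it is trivial. Thus $O_p(X)$ embeds in $O_p(C)=1$. It follows that $\Delta$ is empty and $X$ is extremal. Then $O^{p'}(X)$ centralizes $\F_r^t$ and maps isomorphically onto $G/E$. So $t=1$, and $G/E$ is trivial or, for $p=2$, a power of $A_7$. Since $\Out(S)$ is solvable, $G=S\times C$, and so $G$ is extremal. This is a contradiction.

Fix a minimal normal subgroup $V$ of $G$. It is an elementary abelian $\ell$-group with $\ell\ne p$.

Step 2. $O_p(G/V)\ne1$.

Otherwise $G/V$ is extremal, because $\sigma(G)\ge\sigma(G/V)$. As $G=O^{p'}(G)$, we get $p=2$ and $G/V\cong A_7^t$ with $t\ge1$. We show that $e_2(G)>t$, which is a contradiction. Let $u$ be the number of factors acting nontrivially on $V$, and let $C=\bC_G(V)$. Then $C=VC'$, where $C'$ is a product of $t-u$ components. Each is isomorphic to $A_7$ or $3.A_7$, and its centre is central in $G$.

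If $u=0$, then $G=C'$ and some component is $3.A_7$. This group has characters of degree $24$ over both faithful characters of its centre, so $e_2(G)\ge t+2$.

If $u\ge1$, then $V\cap\bZ(G)=1$, so $C\cong V\times A_7^{t-u}$. It suffices to find an orbit on $\Irr(V)$ of length divisible by $2^{u+1}$. Over its endomorphism field, $\Irr(V)=Y_1\otimes\dots\otimes Y_u$ with each $Y_i$ absolutely irreducible for $A_7$. If $Y_i$ is the fully deleted permutation module, let $y_i$ be given by $(1,1,1,-1,-1,-1,0)$. Its point lies in an orbit of length $70$, and some element of $A_7$ negates it. Otherwise use Lemma \ref{exceptional} to choose $y_i$ whose point lies in an orbit of length divisible by $4$. The orbit of $y_1\otimes\dots\otimes y_u$ is as required.

Step 3. Application of the orbit theorem.

By Step 2 and the Frattini argument, $V\not\le\Phi(G)$. So $G=V\rtimes H$, and $Q=O_p(H)\ne1$. Put $M=\bC_H(V)$ and $N=\bC_H(M)$. Then $M\nor G$, so $O_p(M)=1$. For $\lambda\in\Irr(V)$, the group $O_p(H_\lambda)$ therefore centralizes $M$, and so equals $O_p(N_\lambda)$. The subgroup $N\cap M=\bZ(M)$ is a central $p'$-subgroup of $N$, and $\bar N=N/\bZ(M)$ acts faithfully and completely reducibly on $\Irr(V)$, with $O_p(\bar N)\cong Q$.

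If all components of $\bar N$ were special, Theorem \ref{orbit} would give $\lambda$ with
\[\nu(O_p(H_\lambda))<2\nu(N:N_\lambda)\le2\nu(H:H_\lambda).\]
Then $\sigma(G)\ge1$ by Lemma \ref{moves}(2) and \eqref{eq:ind}. So some component of $\bar N$ is not special. It is the image of a component $L_1$ of $H$ contained in $N$.

Step 4. The final contradiction.

Let $L=L_1\cdots L_t$ be the product of the $H$-conjugates of $L_1$, and put
\[S=L_1/\bZ(L_1),\qquad C=\bC_H(L),\qquad a=\nu(Q),\qquad n=\nu(H:C).\]
Then $QM\le C$ and $O_p(C)=Q$. By Lemma \ref{gagola}(1), some $\theta\in\Irr(S)$ satisfies
\[n\le t\nu(\Aut(S))+t-1<2t\nu(\theta(1)).\]
The group $H/\bZ(L)$ has the normal subgroup $L/\bZ(L)\times C/\bZ(L)$. Since $\bZ(L)$ is central in $C$, \eqref{eq:ind} gives $3e_p(C/\bZ(L))\ge\nu(C)-a$. Hence
\[0\ge\sigma(G)\ge3t\nu(\theta(1))-n-a>\tfrac12n-a,\]
and so $n<2a$.

On the other hand, $V$ is a direct sum of conjugate irreducible $LC$-modules. Over its endomorphism field, each is the tensor product of a $C$-module and an absolutely irreducible $L$-module, of some dimension $d\ge2$. So $V$ is, as a $C$-module, a sum of $d$ copies of a module $V_0$ with kernel $M$. If $d=2$, then by Dickson's theorem \cite[II.8.27]{H} either $S\cong\PSL_2(\ell^f)$, or $L_1$ acts as $\SL_2(5)$ with $\ell\ne2,5$. As our component is not special, $p$ and $\ell$ are then both odd.

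In all cases, Lemma \ref{passman} gives a $C$-invariant decomposition $V=V_1\oplus V_2$, with $V_2\cong V_0$, and a character $\lambda\in\Irr(V_1)$ with $Q_\lambda=1$. Thus $\nu(C:C_\lambda)\ge a$. Also $O_p(V_2C_\lambda)$ centralizes $V_2$, so it lies in $O_p(M)=1$. Applying Lemma \ref{moves} and \eqref{eq:ind} to the normal subgroup $VC=V_1\rtimes(V_2C)$ of $G$, we obtain
\[\sigma(G)\ge\sigma(VC)-n\ge2a+\sigma(V_2C_\lambda)-n\ge2a-n\ge1.\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Put $\bar G=G/O_p(G)$. By Theorem \ref{main},
\[\log_p|G:\bF(G)|_p=\nu(\bar G)\le3e_p(\bar G)\le3e_p(G).\]
If equality holds throughout and $e_p(G)>0$, then $\bar G$ is extremal of order divisible by $p$. So $p=2$ and $O^{2'}(\bar G)\cong A_7^t$, where $3t=\nu(\bar G)=3e_2(G)$. The converse is clear from $|A_7|_2=8$.
\end{proof}

As in \cite{YQ}, this yields a bound for the largest irreducible character degree $b(P)$ of a Sylow subgroup.

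\begin{cor}
If $P$ is a Sylow $p$-subgroup of a finite group $G$, then $b(P)\le p^{4e_p(G)}$.
\end{cor}
\begin{proof}
We have $b(P)\le|P:O_p(G)|\,b(O_p(G))$, and $b(O_p(G))\le p^{e_p(G)}$ by Clifford's theorem.
\end{proof}

Remark: Our argument does not give the constant $2$ for odd primes. With that constant, the semilinear groups of \cite[Theorem B]{K1} would leave no surplus in Proposition \ref{admissible} to pay for the permutations of the summands in Lemma \ref{cut}. Step 4 above would also require more information on simple groups than Lemma \ref{gagola} provides.

\end{document}
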